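\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}

\begin{document}

\title[Multipliers for special Hermite and Hermite expansions]{A Characterization of Multipliers for Special Hermite Expansions and its Failure for Hermite Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the $L^p-L^q$ multipliers of special Hermite expansions on $\CC^n$, $n\ge2$, with power weights, for $1<p<\frac{4n-2}{2n+1}$ and $p\le q\le 2$. They coincide with the Laguerre multipliers of order $n-1$, and they are recognized by their action on centered Gaussians. For Hermite expansions there is no such criterion: in every dimension and for all $1<p\le q<2$ we construct an unbounded multiplier that is uniformly bounded on all complex Gaussians.
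\end{abstract}

\maketitle

\section{Introduction}

In this paper we look for conditions on a multiplier sequence that are both necessary and sufficient for $L^p-L^q$ boundedness, for the two classical expansions in several variables whose radial parts are Laguerre expansions. To set the notation, let $\alpha>-1$ and let $L_k^\alpha$ be the Laguerre polynomials. The functions $L_k^\alpha(x)e^{-x/2}$ are an orthogonal basis of $L^2(\R_+,x^\alpha dx)$. For a bounded sequence $m=\{m_k\}$, the Laguerre multiplier $M_{\alpha,m}$ is the operator that multiplies the $k$-th of them by $m_k$.

The first expansion is that of the twisted Laplacian on $\CC^n$,
\[
L=-\Delta+\frac14|z|^2-i\sum_{j=1}^n\Big(x_j\frac{\partial}{\partial y_j}-y_j\frac{\partial}{\partial x_j}\Big).
\]
Its eigenvalues are $2k+n$, and its spectral projections are $P_kf=(2\pi)^{-n}f\times\varphi_k$, where
\[
f\times g(z)=\int_{\CC^n}f(z-w)g(w)e^{\frac i2\operatorname{Im}(z\cdot\bar w)}\,dw,\qquad
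\varphi_k(z)=L_k^{n-1}\big(\tfrac12|z|^2\big)e^{-|z|^2/4}
\]
(see \cite{Th}). The special Hermite multiplier associated with $m$ is
\[
T_mf=\sum_{k=0}^\infty m_kP_kf .
\]
On radial functions $f(z)=F(|z|^2/2)$ it acts as $M_{n-1,m}$.

P. De N\'apoli, I. Drelichman and R. Dur\'an \cite{DDD} proved weighted $L^p-L^q$ estimates for $M_{\alpha,m}$ when $m$ is a Laplace--Stieltjes transform. They did so through a pointwise bound for the Abel means $\sum_k m_k\rho^kL_k^\alpha(x)e^{-x/2}$ of the kernel. For general sequences there are sufficient conditions, such as those of K. Stempak and W. Trebels \cite{ST}, and necessary ones, due to G. Gasper and W. Trebels \cite{GT}, with a gap in smoothness between them. For $T_m$ there are sufficient conditions of Mikhlin--H\"ormander type \cite{Ma,Th}, and sharp results for particular sequences, namely the projections \cite{KR,JLR} and the Bochner--Riesz means \cite{SZ,LR}. As far as we know, no characterization of the $L^p$ multipliers was available for any $1<p<2$.

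Such characterizations do exist for the Laplacian. G. Garrig\'os and A. Seeger \cite{GS} found one for Hankel multipliers. Y. Heo, F. Nazarov and A. Seeger \cite{HNS} proved that a radial Fourier multiplier is bounded on $L^p(\R^d)$, $d\ge4$, $1<p<\frac{2(d-1)}{d+1}$, as soon as it is bounded on radial functions. J. Denson \cite{De} characterized, in the same range, the compactly supported functions whose dilates are uniformly bounded multipliers of spherical harmonics. Our first theorem solves the special Hermite problem in this range. It shows that the norms of the Abel means used in \cite{DDD} decide the boundedness of every multiplier, also on nonradial functions.

\begin{theorem}\label{main}
Let $n\ge2$ and
\[
1<p<p_n:=\frac{4n-2}{2n+1},\qquad p\le q\le2,\qquad 0\le a<\frac{2n}{p'}.
\]
For a bounded sequence $m$ the following statements are equivalent:
\begin{enumerate}
\item[(i)] for all $f\in L^2(\CC^n)$,
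\[
\big\||z|^aT_mf\big\|_{L^q(\CC^n)}\le C\big\||z|^af\big\|_{L^p(\CC^n)};
\]
\item[(ii)] for all $F\in L^2(\R_+,x^{n-1}dx)$,
\[
\|x^{a/2}M_{n-1,m}F\|_{L^q(\R_+,x^{n-1}dx)}\le C\|x^{a/2}F\|_{L^p(\R_+,x^{n-1}dx)};
\]
\item[(iii)]
\[
A:=\sup_{0<\rho<1}(1-\rho)^{\frac n{p'}-\frac a2}\Big\||z|^a\sum_{k=0}^\infty m_k\rho^k\varphi_k\Big\|_{L^q(\CC^n)}<\infty .
\]
\end{enumerate}
The best constants in {\rm(i)} and {\rm(ii)} are comparable to $A$, with constants depending only on $n,p,q,a$.
\end{theorem}

The second expansion is that of the Hermite operator $H=-\Delta+|x|^2$ on $\R^d$. If $\Pi_k$ is the projection corresponding to the eigenvalue $2k+d$, the Hermite multiplier is
\[
M_{H,m}f=\sum_{k=0}^\infty m_k\Pi_kf .
\]
On the line, estimates for $M_{H,m}$ follow from estimates for Laguerre multipliers, and this is how they are obtained in \cite{DDD}. When $d=2n$, the operators $H$ and $L$ agree on radial functions up to scaling. In view of \cite{HNS} and Theorem \ref{main}, one would expect a test on Gaussians to characterize Hermite multipliers too, at least for $p$ near $1$ and $d$ large, and perhaps after allowing the Gaussians to be translated. We show that this is false even if all translations, modulations, anisotropic dilations and quadratic phases are allowed. By a \emph{complex Gaussian} we mean a function $e^{Q}$, where $Q$ is a complex quadratic polynomial on $\R^d$ whose real part has negative definite Hessian.

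\begin{theorem}\label{hermite}
Let $d\ge1$ and $1<p\le q<2$. There is a bounded sequence $m$, with $m_k=0$ for odd $k$, such that
\[
\|M_{H,m}g\|_{L^q(\R^d)}\le\|g\|_{L^p(\R^d)}\quad\text{for every complex Gaussian }g,
\]
but $M_{H,m}$ is not bounded from $L^p(\R^d)$ to $L^q(\R^d)$.
\end{theorem}

Section 2 contains the proof of Theorem \ref{main}. Its scheme comes from \cite{HNS}: a superposition of spherical measures is decomposed according to density, and the frequencies are then summed by an atomic decomposition. What is lost in the twisted setting is the decay of the Fourier transform of the sphere, whose analogue is false at the turning point of the Laguerre functions. We replace it by an estimate for products of three Laguerre functions and by the projection bounds of \cite{KR}. In Section 3 we use a set of lines of Nikodym type to build periodic solutions of the Schr\"odinger equation whose $L^q$ norm is concentrated on a prescribed set of times. In Section 4 we realize these solutions as amplitudes of kernels of Hermite multipliers and deduce Theorem \ref{hermite}. Section 5 gives two applications and says what remains open.

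We write $\la x\ra=1+|x|$, and $X\ls Y$ means $X\le CY$ with $C$ depending only on the dimension and the exponents.

\section{Proof of the theorem in the special Hermite case}

Restricting (i) to radial functions gives (ii). By the generating function of the Laguerre polynomials,
\[
\sum_{k=0}^\infty\rho^k\varphi_k(z)=(1-\rho)^{-n}\exp\Big(-\frac{1+\rho}{1-\rho}\,\frac{|z|^2}4\Big).
\]
The product of this function with $|z|^a$ has $L^p$ norm comparable to $(1-\rho)^{a/2-n/p'}$, so (ii) implies (iii). The proof that (iii) implies (i) has three steps:
\begin{enumerate}
\item We establish almost orthogonality for smoothed twisted translates of spherical measures.
\item We estimate their superpositions, and thereby each dyadic piece of $T_m$.
\item We add up the dyadic pieces.
\end{enumerate}
Throughout this section
\[
d=2n,\qquad \gamma=\frac{d-1}2>1,\qquad p_*=\frac{2(d+1)}{d+3}>p_n=\frac{2(d-1)}{d+1}.
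\]

\subsection{Step 1: twisted translates of spherical measures}

Let $\lambda_k=\sqrt{2k+n}$ and $D_k=\varphi_k(0)=\binom{k+n-1}{k}\approx\lambda_k^{d-2}$, and define $\Phi_k(|z|)=\varphi_k(z)/D_k$. The twisted translation $\tau_wg(z)=g(z-w)e^{-\frac i2\operatorname{Im}(z\cdot\bar w)}$ commutes with $L$, and $f\times g=\int f(w)\tau_wg\,dw$. In particular,
\begin{equation}\label{repro}
\la g,\tau_w\varphi_k\ra=(2\pi)^nP_kg(w),\qquad \|\varphi_k\|_2^2=(2\pi)^nD_k .
\end{equation}
If $K$ is a finite radial measure, then $f\mapsto f\times K$ is the multiplier with sequence $\int\Phi_k(|z|)\,dK(z)$. The heat kernel is
\begin{equation}\label{heat}
h_t(z)=(2\pi)^{-n}\sum_ke^{-t\lambda_k^2}\varphi_k(z)=(4\pi\sinh t)^{-n}e^{-\frac14|z|^2\coth t}\le(4\pi t)^{-n}e^{-\frac{|z|^2}{4t}}.
\end{equation}
These facts can be found in \cite{Th}.

We need two estimates from the literature. The first is the theorem of H. Koch and F. Ricci \cite[Theorem 1]{KR}:
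\begin{equation}\label{KR}
\|P_kg\|_{p'}\ls D_k^{1/2}\lambda_k^{-d/p'}\|g\|_2,\qquad 1\le p\le p_* .
\end{equation}
The second is the classical pointwise bound for Laguerre functions \cite[Lemma 1.5.3]{Th}. With $\nu_k=4k+2n$, it gives
\begin{equation}\label{pointwise}
|\Phi_k(r)|\ls\la\lambda_kr\ra^{-\gamma}B_k(r),\qquad B_k(r)=1+\Big(\frac{\nu_k}{\la\nu_k-r^2/2\ra}\Big)^{1/4}.
\end{equation}

Fix a real even Schwartz function $\psi$ on $\R$ with Fourier transform supported in $[-1,1]$, with $\psi(s)=O(s^{2d})$ at the origin, and without zeros in $[1/2,2]$.

\begin{lemma}\label{triple}
For $\lambda\ge1$ and $r_1,r_2,r_3\ge0$,
\[
\sum_{k}|\psi(\lambda_k/\lambda)|\,D_k\prod_{i=1}^3|\Phi_k(r_i)|\ls\lambda^d\prod_{i=1}^3\la\lambda r_i\ra^{-\gamma}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda\ge1$ be a power of $2$. The factors $B_k$ are not uniformly bounded, but
\[
\sum_{\Lambda\le\lambda_k<2\Lambda}B_k(r)^3\ls\Lambda^2+\Lambda^{3/2}\sum_{1\le i\le 4\Lambda^2}i^{-3/4}\ls\Lambda^2
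\]
uniformly in $r$. By \eqref{pointwise} and H\"older's inequality, the terms with $\Lambda\le\lambda_k<2\Lambda$ contribute
\[
\ls\Lambda^d\min(\Lambda/\lambda,\lambda/\Lambda)^{2d}\prod_i\la\Lambda r_i\ra^{-\gamma}.
\]
Since $\la\Lambda r\ra^{-1}\le\max(1,\lambda/\Lambda)\la\lambda r\ra^{-1}$, summing in $\Lambda$ gives the claim.
\end{proof}

We have $\psi(\sqrt L/\lambda)f=f\times\psi_\lambda$, where $\psi_\lambda=(2\pi)^{-n}\sum_k\psi(\lambda_k/\lambda)\varphi_k$. Lemma \ref{triple} gives $|\psi_\lambda|\ls\lambda^d$. Also, $\psi_\lambda$ is supported in $\{|z|\le1/\lambda\}$, because $\cos(t\sqrt L)$ has propagation speed at most one (this follows from \eqref{heat}, see \cite{Si}). Let $\sigma_r$ be the normalized surface measure on $\{|z|=r\}$, and set
\begin{equation}\label{Fdef}
F^\lambda_{w,r}=\tau_w(\sigma_r\times\psi_\lambda)=(2\pi)^{-n}\sum_k\psi(\lambda_k/\lambda)\Phi_k(r)\,\tau_w\varphi_k .
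\end{equation}
We pass to unit scale by writing
\[
F_{w,r}(z)=\lambda^{-d}F^\lambda_{w/\lambda,r/\lambda}(z/\lambda),\qquad Sc=\int c(w,r)F_{w,r}\,d\mu(w,r),
\]
where $d\mu=r^{d-1}\,dr\,dw$ on $\R^d\times\R_+$. These objects still depend on $\lambda\ge1$, but the constants in our estimates will not.

\begin{lemma}\label{basic}
{\rm(1)} $F_{w,r}$ is supported in $\{z:||z-w|-r|\le1\}$ and $|F_{w,r}|\ls\la r\ra^{1-d}$. In particular, $\|F_{w,r}\|_1\ls1$.

{\rm(2)} $|\la F_{w,r},F_{w',r'}\ra|\ls\big(\la r\ra\la r'\ra\la w-w'\ra\big)^{-\gamma}$.

{\rm(3)} If $1\le p\le p_*$ and $1\le s\le2$, then $\|Sc\|_2\ls\|r^\gamma c\|_{L^p(dw;L^s(dr))}$.
\end{lemma}

\begin{proof}
(1) This follows from $|\sigma_r\times\psi_\lambda|\le\sigma_r*|\psi_\lambda|$.

(2) By \eqref{repro}, $|\la\tau_w\varphi_k,\tau_{w'}\varphi_l\ra|=(2\pi)^n\delta_{kl}D_k|\Phi_k(|w-w'|)|$. Now use \eqref{Fdef} and Lemma \ref{triple}.

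(3) For $g\in L^2$ put $\tilde g(z)=g(\lambda z)$. Then $\la g,F_{w,r}\ra=v(w/\lambda,r/\lambda)$, where
\[
v(w,r)=\sum_k\psi(\lambda_k/\lambda)\Phi_k(r)P_k\tilde g(w).
\]
Let $\mathcal G(w)^2=\sum_k|\psi(\lambda_k/\lambda)|D_k^{-1}|P_k\tilde g(w)|^2$. The orthogonality of the $\Phi_k$ gives $\|r^\gamma v(w,r)\|_{L^2(dr)}\ls\mathcal G(w)$. The Cauchy--Schwarz inequality and Lemma \ref{triple}, with $r_1=r_2=r$ and $r_3=0$, give $r^\gamma|v(w,r)|\ls\lambda^{1/2}\mathcal G(w)$. Hence
\[
\|r^\gamma v(w,r/\lambda)\|_{L^{s'}(dr)}\ls\lambda^{d/2}\mathcal G(w),\qquad 2\le s'\le\infty .
\]
By Minkowski's inequality and \eqref{KR},
\[
\|\mathcal G\|_{p'}^2\ls\sum_k|\psi(\lambda_k/\lambda)|\lambda_k^{-2d/p'}\|P_k\tilde g\|_2^2\ls\lambda^{-2d/p'-d}\|g\|_2^2 .
\]
Therefore $\|r^\gamma\la g,F_{w,r}\ra\|_{L^{p'}(dw;L^{s'}(dr))}\ls\|g\|_2$, which is the dual form of (3).
\end{proof}

\subsection{Step 2: estimates at a single frequency}

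\begin{lemma}\label{density}
If $1\le p<p_n$, then $\|Sc\|_p\ls\|c\|_{L^p(\mu)}$.
\end{lemma}

\begin{proof}
The case $p=1$ follows from Lemma \ref{basic}(1), and so does the estimate for $c$ supported in $\{r<1\}$, by Schur's test. By real interpolation it is enough to prove that
\begin{equation}\label{restricted}
\|Sc\|_p\ls\mu(E)^{1/p},\qquad 1<p<p_n,
\end{equation}
when $|c|\le\chi_E$ and $E$ is a bounded subset of $\{r\ge1\}$.

Let $E_j=E\cap\{2^j\le r<2^{j+1}\}$. Then $\mu(E)\approx\sum_j2^{2\gamma j}|E_j|$, where $|\cdot|$ is Lebesgue measure in $\R^{d+1}$. Call a dyadic cube $Q\subset\R^{d+1}$ \emph{$(j,u)$-heavy} if its side satisfies $1\le\ell(Q)\le2^j$ and $|Q\cap E_j|>u\,\ell(Q)$. To each point of $E_j$ assign the least $u\in\{1,2,4,\dots\}$ such that the point lies in no $(j,u)$-heavy cube. This partitions $E_j$ into sets $E_j^u$, and
\begin{equation}\label{thin}
|E_j^u\cap Q|\le u\,\ell(Q)\quad\text{for all dyadic $Q$ with } 1\le\ell(Q)\le2^j .
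\end{equation}
Fix $u$, and write $G_j=S(c\chi_{E_j^u})$ and $G=\sum_jG_j$.

Suppose that $u\ge2$. Then $E_j^u$ is covered by the maximal $(j,u/2)$-heavy cubes, whose sides add up to at most $2|E_j|/u$. For $(w,r)$ in one of these cubes $Q$, the functions $F_{w,r}$ are supported in a common annulus of measure $\ls2^{2\gamma j}\ell(Q)$. Thus
\begin{equation}\label{support}
|\{G\ne0\}|\ls u^{-1}\mu(E),\qquad u\ge2 .
\end{equation}
We claim that, for all $u\ge1$,
\begin{equation}\label{L2}
\|G\|_2^2\ls u^{1/\gamma}\log(2u)\,\mu(E).
\end{equation}

We first consider a single $j$. Let $\ell$ be the largest power of $2$ not exceeding $\min(2^j,u^{1/\gamma})$. Split $G_j=\sum_QG_Q$, where $G_Q=S(c\chi_{E_j^u\cap Q})$ and $Q$ runs over the dyadic cubes of side $\ell$. We have $2/p_*=1+1/(\gamma+1)$ and $u\ell\le u^{(\gamma+1)/\gamma}$. So Lemma \ref{basic}(3) with $p=s=p_*$, together with \eqref{thin}, gives
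\[
\|G_Q\|_2^2\ls2^{2\gamma j}|E_j^u\cap Q|^{2/p_*}\le u^{1/\gamma}2^{2\gamma j}|E_j^u\cap Q| .
\]
If $\ell=2^j$, the supports of the $G_Q$ have bounded overlap, and this estimate suffices. Otherwise $\ell\approx u^{1/\gamma}$, and the estimate controls the products $\la G_Q,G_{Q'}\ra$ with $Q,Q'$ equal or adjacent. For the other pairs, note that $\la F_{w,r},F_{w',r'}\ra=0$ unless
\begin{equation}\label{meet}
|r-r'|-2\le|w-w'|\le r+r'+2,
\end{equation}
and that \eqref{meet} implies $|(w,r)-(w',r')|\ls\la w-w'\ra\ls2^j$. We sort the pairs of points by the dyadic size $D\ge\ell$ of their distance. By Lemma \ref{basic}(2) and \eqref{thin}, their contribution is
\[
\ls2^{2\gamma j}|E_j|\sum_{D\ge\ell}D^{-\gamma}uD\ls u\,\ell^{1-\gamma}2^{2\gamma j}|E_j|.
\]
In both cases we get
\begin{equation}\label{onej}
\|G_j\|_2^2\ls u^{1/\gamma}2^{2\gamma j}|E_j| .
\end{equation}

Now let $i\le j-4$ and $(w,r)\in E_j$. The points $(w',r')\in E_i$ that satisfy \eqref{meet} have $||w-w'|-r|\le2^{i+2}$. So $|w-w'|\approx2^j$, and these points lie in $O(2^{2\gamma(j-i)})$ dyadic cubes of side $2^i$. Therefore
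\begin{equation}\label{cross}
|\la G_j,G_i\ra|\ls|E_j|\,2^{\gamma(i+j)}2^{-\gamma j}\,2^{2\gamma(j-i)}u2^i=u\,2^{-(\gamma-1)i}\,2^{2\gamma j}|E_j| .
\end{equation}
By \eqref{onej} and \eqref{cross}, the sum of the $G_j$ with $2^j\ge u^{1/\gamma}$ has squared norm $\ls u^{1/\gamma}\mu(E)$. There are $O(\log(2u))$ other indices, and for them we use \eqref{onej} and the Cauchy--Schwarz inequality. This proves \eqref{L2}.

By \eqref{support}, \eqref{L2} and H\"older's inequality,
\[
\|G\|_p\ls u^{\frac1{d-1}-(\frac1p-\frac12)}\sqrt{\log(2u)}\,\mu(E)^{1/p}.
\]
For $u=1$ the same bound follows from \eqref{L2} and $\|G\|_1\ls\mu(E)$. The exponent of $u$ is negative precisely when $p<p_n$, so summing in $u$ gives \eqref{restricted}.
\end{proof}

For $j\ge0$ let $\Psi_j=\psi(2^{-j}\sqrt L)$ and $\omega_j(z)=2^{-j}+|z|$.

\begin{lemma}\label{single}
Let $1<p<p_n$, $p\le q\le2$ and $a\ge0$. For $g\in L^2$ and radial $K\in L^1$,
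\begin{equation}\label{single1}
\|\omega_j^a\Psi_j(g\times K)\|_q\ls2^{j(a-d/p')}\|\omega_j^aK\|_q\|\omega_j^ag\|_p .
\end{equation}
Moreover, there is $\varepsilon=\varepsilon(d,p)>0$ such that, if $l\ge0$ and $K$ vanishes on $\{|z|<2^{l-j}\}$,
\begin{equation}\label{single2}
\|\omega_j^a\Psi_j(g\times K)\|_p\ls2^{-\varepsilon l}2^{j(a-d/p')}\|\omega_j^aK\|_p\Big(\sum_{W}|W|\sup_W|\omega_j^ag|^p\Big)^{1/p},
\end{equation}
where $W$ runs over the dyadic cubes of $\R^d$ of side $2^{l-j}$.
\end{lemma}

\begin{proof}
Denote by $\|c\|_{p,q}$ the norm of $L^p(dw;L^q(r^{d-1}dr))$. Complex interpolation between Lemma \ref{density} and Lemma \ref{basic}(3) with $s=2$ gives $\|Sc\|_q\ls\|c\|_{p,q}$. Let $c_i$ be the restriction of $c$ to $\{2^i\le1+|w|+r<2^{i+1}\}$. On the support of $Sc_i$ we have $\la z\ra\le2^{i+2}$. So, for $a>0$, H\"older's inequality gives $\la z\ra^{aq}|Sc|^q\ls\sum_i2^{iaq}|Sc_i|^q$. Since $q\ge p$, Minkowski's inequality yields
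\begin{equation}\label{weighted}
\|\la z\ra^aSc\|_q\ls\|\la w\ra^a\la r\ra^ac\|_{p,q},\qquad a\ge0 .
\end{equation}
If $K(z)=K_0(|z|)$ and $\lambda=2^j$, then
\[
\Psi_j(g\times K)=|S^{d-1}|\int g(w)K_0(r)F^\lambda_{w,r}\,d\mu(w,r).
\]
Thus \eqref{single1} is \eqref{weighted} for a product function, after rescaling.

We prove \eqref{single2} at unit scale too, so the cubes $W$ have side $2^l$ and $r\ge2^l$. Write $\la w\ra^ag=\sum_W\beta_Wg_W$, with $\beta_W=\sup_W|\la w\ra^ag|$ and $|g_W|\le\chi_W$. Consider the linear map
\[
\kappa\longmapsto\la z\ra^a\sum_W\int_{2^l}^\infty\kappa(W,r)\la r\ra^{-a}G_{W,r}\,r^{d-1}dr,\qquad G_{W,r}=\int g_W(w)\la w\ra^{-a}F_{w,r}\,dw .
\]
We give its domain the product of $r^{d-1}dr$ and the measure with mass $|W|$ at each $W$. By \eqref{weighted}, the map has norm $\ls1$ on $L^{p_1}$ for a fixed $p_1\in(p,p_n)$.

Let $\la W\ra=\inf_W\la w\ra$. The function $G_{W,r}$ is supported in a set of measure $\ls r^{2\gamma}2^l$, on which $\la z\ra\ls\la W\ra\la r\ra$. By Lemma \ref{basic}(2),
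\[
\|G_{W,r}\|_2^2\ls\la W\ra^{-2a}r^{-2\gamma}2^{-\gamma l}|W|^2 .
\]
By the Cauchy--Schwarz inequality, the map has norm $\ls2^{-l(\gamma-1)/2}$ on $L^1$. Hence it has norm $\ls2^{-\varepsilon l}$ on $L^p$, and we apply it to $\kappa(W,r)=\beta_WK_0(r)$.
\end{proof}

\subsection{Step 3: summing the frequencies and end of the proof of Theorem \ref{main}}

Assume (iii) and let $K_j=T_mh_{4^{-j}}$ for $j\ge0$. Then $K_j$ is a radial Schwartz function and $f\times K_j=T_me^{-4^{-j}L}f$. Taking $\rho=\exp(-2\cdot4^{-j})$ in (iii) gives $\||z|^aK_j\|_q\ls A2^{j(d/p'-a)}$. These are the only values of $\rho$ that we use.

We have $K_j=K_{j+1}\times h_{3\cdot4^{-j-1}}$ and $a<d/p'\le d/q'$. So H\"older's inequality and \eqref{heat} give $\|K_j\|_\infty\ls A2^{j(d/p'+d/q)}$. Using this bound on $\{|z|\le2^{-j}\}$, we obtain
\begin{equation}\label{Kj}
\|\omega_j^aK_j\|_q\ls A2^{j(d/p'-a)},\quad\text{and in particular}\quad\|K_j\|_q\ls A2^{jd/p'} .
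\end{equation}

Choose $\eta\in C_c^\infty(1/2,2)$ with $\sum_{j\ge0}\eta(2^{-j}s)=1$ for $s\ge1$, and let $\tilde\eta(s)=\eta(s)e^{s^2}\psi(s)^{-3}$. For $f\in L^2$ put $f_j=\Psi_j\tilde\eta(2^{-j}\sqrt L)f$. Then
\begin{equation}\label{decomp}
T_mf=\sum_{j\ge0}\Psi_j^2(f_j\times K_j)
\end{equation}
in $L^2$. By Fatou's lemma, it suffices to estimate the sum over $0\le j\le J$ uniformly in $J$. All sums in $j$ below are over this range.

Because of the Gaussian bound \eqref{heat}, the multiplier theorem of \cite{DSY} applies to $L$. It says that $\theta(\sqrt L)$ is bounded on $L^s(v)$, for $1<s<\infty$ and $v\in A_s$, with norm controlled by finitely many of the quantities $\sup_{x>0}|x^i\theta^{(i)}(x)|$. Khinchin's inequality then gives the weighted Littlewood--Paley inequalities for the families $\tilde\eta(2^{-j}\sqrt L)$ and $\Psi_j$. Since $|z|^{aq}\in A_q$ and $q\le2$, the dual form of the second one implies
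\begin{equation}\label{LPout}
\Big\||z|^a\sum_j\Psi_jg_j\Big\|_q\ls\Big(\sum_j\big\||z|^ag_j\big\|_q^q\Big)^{1/q}.
\end{equation}

Let $f_j^*(z)$ be the supremum of $|f_j|$ on the dyadic cube of side $2^{-j}$ that contains $z$. The size and support of $\psi_{2^j}$ give $f_j^*\ls\mathcal M(\tilde\eta(2^{-j}\sqrt L)f)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. By the weighted Fefferman--Stein inequality,
\begin{equation}\label{LPin}
\Big\||z|^a\Big(\sum_j(f_j^*)^2\Big)^{1/2}\Big\|_s\ls\big\||z|^af\big\|_s\qquad(1<s<\infty,\ a<d/s').
\end{equation}
We also note that
\begin{equation}\label{cube}
|W|\sup_W\omega_j^{as}\ls\int_W|z|^{as}\,dz\quad\text{for every cube $W$ with }\ell(W)\ge2^{-j}.
\end{equation}

\medskip

\emph{The case $p<q$.} Let $s$ be close to $p$, on either side. By \eqref{single1} with $s$ in place of $p$, and by \eqref{Kj}, \eqref{cube} and \eqref{LPin},
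\[
\big\||z|^a\Psi_j(f_j\times K_j)\big\|_q\ls A\,2^{jd(\frac1s-\frac1p)}\big\||z|^af\big\|_s .
\]
Real interpolation of weighted $\ell^\infty$ spaces \cite[Theorem 5.6.1]{BL} gives
\[
\Big(\sum_j\big\||z|^a\Psi_j(f_j\times K_j)\big\|_q^p\Big)^{1/p}\ls A\big\||z|^af\big\|_p .
\]
Now (i) follows from \eqref{decomp} and \eqref{LPout}.

\medskip

\emph{The case $p=q$.} Let $\mathfrak s_j=(\sum_{i\le j}(f_i^*)^2)^{1/2}$, $\mathfrak s_{-1}=0$ and $\mathfrak s=\mathfrak s_J$. For $\nu\in\Z$, let $\mathcal W_\nu$ consist of the dyadic cubes $W$ of side $2^{-i}$, $0\le i\le J$, on which $\mathfrak s_{i-1}\le2^\nu<\mathfrak s_i$. These cubes partition $\{\mathfrak s>2^\nu\}$. For $W\in\mathcal W_\nu$ define
\[
f_j^{\nu,W}=f_j\,\chi_W\,\chi_{\{2^\nu<\mathfrak s_j\le2^{\nu+1}\}} .
\]
For fixed $j$ these functions have disjoint supports and add up to $f_j$. They vanish unless $\ell(W)\ge2^{-j}$, and
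\begin{equation}\label{atom}
\sum_j|f_j^{\nu,W}|^2\le4^{\nu+1}\chi_W .
\end{equation}
We cut $K_j$ at the radius $\ell(W)$. This writes the sum in \eqref{decomp} as $\sum_{\nu,W}b_{\nu,W}+\sum_{l\ge0}e_l$, where
\begin{align*}
b_{\nu,W}&=\sum_j\Psi_j^2\big(f_j^{\nu,W}\times(K_j\chi_{\{|z|<\ell(W)\}})\big),\\
e_l&=\sum_j\Psi_j^2\big(g_{j,l}\times(K_j\chi_{\{|z|\ge2^{l-j}\}})\big),\qquad g_{j,l}=\sum_\nu\sum_{\substack{W\in\mathcal W_\nu\\ \ell(W)=2^{l-j}}}f_j^{\nu,W}.
\end{align*}

On a dyadic cube $W$ of side $2^{l-j}$ we have $|g_{j,l}|^p\le\sum_{\nu:\,W\in\mathcal W_\nu}2^{(\nu+1)p}$. For fixed $l$, the cube $W$ determines $j$. Hence \eqref{LPout}, \eqref{single2}, \eqref{Kj} and \eqref{cube} give
\begin{equation}\label{far}
\big\||z|^ae_l\big\|_p^p\ls2^{-\varepsilon lp}A^p\sum_\nu2^{\nu p}\int_{\{\mathfrak s>2^\nu\}}|z|^{ap}\,dz\ls2^{-\varepsilon lp}A^p\big\||z|^a\mathfrak s\big\|_p^p .
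\end{equation}

To estimate $b_{\nu,W}$, apply \eqref{KR} to $\varphi_k$. This gives $\|\Phi_k(|\cdot|)\|_{p'}\ls\lambda_k^{-d/p'}$. By \eqref{Kj}, for every $R>0$,
\[
\Big|\psi(2^{-j}\lambda_k)\int_{|z|<R}K_j(z)\Phi_k(|z|)\,dz\Big|\ls A\,|\psi(2^{-j}\lambda_k)|(2^{-j}\lambda_k)^{-d/p'}\ls A .
\]
Thus $g\mapsto\Psi_j(g\times(K_j\chi_{\{|z|<R\}}))$ has norm $\ls A$ on $L^2$. Since $\sum_j\psi(2^{-j}s)^2\ls1$, we get $\|b_{\nu,W}\|_2\ls A2^\nu|W|^{1/2}$ from \eqref{atom}. Also, $b_{\nu,W}$ is supported in the concentric cube $7W$. Therefore, for any test function $g$,
\[
\sum_{\nu,W}|\la b_{\nu,W},g\ra|\ls A\sum_\nu2^\nu\int_{\{\mathfrak s>2^\nu\}}(\mathcal M|g|^2)^{1/2}\ls A\big\||z|^a\mathfrak s\big\|_p\big\||z|^{-a}g\big\|_{p'} .
\]
In the last step we used that $\mathcal M$ is bounded on $L^{p'/2}(|z|^{-ap'}dz)$, because $p'>2$ and $0\le ap'<d$. Together with \eqref{far} and \eqref{LPin}, this proves (i). \qed

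\section{Schr\"odinger waves concentrated on a given set of times}

In this section $1<q<2$. By a \emph{wave} we mean a function on $\R^2$ of the form
\[
V(s,t)=\int e^{i(s\xi-2t\xi^2)}\phi(\xi)\,d\xi,\qquad\phi\in C_c^\infty(\R).
\]
Integration by parts and Plancherel's theorem give
\begin{equation}\label{decay}
|V(s,t)|\le C_V\la t\ra^2\la s\ra^{-2},\qquad\|\la s\ra^2V(s,t)\|_{L^2(ds)}\le C_V\la t\ra^2 .
\end{equation}
The $L^2$ norm of $V(\cdot,t)$ does not depend on $t$, but its $L^q$ norm can be made to concentrate on an interval. To see this we add wave packets along lines that are separated for $0\le t\le\frac12$ and overlap heavily for $|t|\ge1$. The method goes back to C. Fefferman \cite{Fe}, and it was applied to the Schr\"odinger equation in \cite{LRS}. Our lines are a variant of those in the constructions of Besicovitch sets by E. Sawyer \cite{Sa} and T. Wolff \cite{Wo}.

\begin{lemma}\label{nikodym}
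There is a constant $C_q$ such that for every $\varepsilon>0$ some wave $U$ satisfies
\[
\|U(\cdot,t)\|_q^q\le C_q\chi_{[-1,1]}(t)+\varepsilon\la t\ra^6\quad(t\in\R),\qquad\int_{-1}^1\|U(\cdot,t)\|_q^q\,dt\ge2 .
\]
\end{lemma}

\begin{proof}
Let $M\ge2$ be an integer. For $1\le k\le M$ and $b\in\{0,\dots,M-1\}^M$ put
\[
y_k(t)=1-\Big(\frac{2k}M-1\Big)t,\qquad \ell_b(t)=\sum_{k=1}^Mb_kM^{M-k}y_k(t).
\]
The numbers $\ell_b(0)$ are distinct integers. If $0\le t\le\frac12$, then $y_k(t)\ge\frac12$ and $y_k(t)$ is nonincreasing in $k$. So, if $b$ and $b'$ first differ in position $k$,
\begin{equation}\label{separated}
|\ell_b(t)-\ell_{b'}(t)|\ge y_k(t)\Big(M^{M-k}-\sum_{i>k}(M-1)M^{M-i}\Big)\ge\frac12,\qquad0\le t\le\frac12 .
\end{equation}

Let $n_i(t)$ be the number of $b$ with $\ell_b(t)\in[i,i+1)$, so that $\sum_{i\in\Z}n_i(t)=M^M$. If $|t|\ge1$, choose $k$ with $|2k/M-1-1/t|\le2/M$. Then $|y_{k+i}(t)|\le2|t|(i+1)/M$ for $i\ge0$. So the terms of $\ell_b(t)$ with index at least $k$ add up to at most $8|t|M^{M-k}$ in absolute value. The first $k-1$ digits can be chosen in $M^{k-1}$ ways. Hence at most $18|t|M^{M-1}$ of the $n_i(t)$ are nonzero, and H\"older's inequality gives
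\begin{equation}\label{compress}
\sum_in_i(t)^{q/2}\le M^M\big(18|t|/M\big)^{1-q/2},\qquad|t|\ge1 .
\end{equation}
For every $t$ the left side is at most $M^M$.

Fix a nonzero wave $V$ with $\phi$ supported in $[-1,1]$, and let $4\xi_b$ be the slope of $\ell_b$. Then
\[
V_b(s,t)=e^{i(s\xi_b-2t\xi_b^2)}V(s-\ell_b(t),t)
\]
is a wave with frequencies in $[\xi_b-1,\xi_b+1]$. Let $U=\sum_b\pm V_b$. By Khinchin's inequality and \eqref{separated}, the signs can be chosen so that
\begin{equation}\label{lower}
\int_0^{1/2}\|U(\cdot,t)\|_q^q\,dt\gtrsim M^M\int_0^{1/2}\!\!\int_{|s|<1/4}|V(s,t)|^q\,ds\,dt\gtrsim M^M .
\end{equation}
The last integral is positive because $V$ is real analytic.

For the upper bound, fix $t$ and let $U_i$ be the part of the sum with $\ell_b(t)\in[i,i+1)$. The frequency intervals of its terms overlap $O(\la t\ra)$ times. Indeed, if $\xi_b$ is confined to an interval of length $2$, then the integer $\ell_b(0)=\ell_b(t)-4\xi_bt$ is confined to an interval of length $1+8|t|$. Multiplication by a polynomial does not enlarge Fourier supports, so \eqref{decay} gives
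\[
\|(1+(s-i)^2)U_i\|_{L^2(ds)}^2\ls\la t\ra^5n_i(t).
\]
Applying H\"older's inequality first in $i$ and then in $s$,
\[
\|U(\cdot,t)\|_q^q\ls\sum_i\|\la s-i\ra U_i\|_q^q\ls\sum_i\|\la s-i\ra^2U_i\|_2^q\ls\la t\ra^5\sum_in_i(t)^{q/2}.
\]
By \eqref{compress} and \eqref{lower}, a fixed multiple of $M^{-M/q}U$ has the required properties when $M$ is large.
\end{proof}

By a \emph{periodic wave} we mean a finite sum
\begin{equation}\label{periodic}
U(s,t)=\sum_\xi c_\xi e^{i(s\xi-2t\xi^2)}
\end{equation}
whose frequencies $\xi$ are integer multiples of one positive number. Its \emph{profile} $\Theta(t)$ is the mean value of $|U(\cdot,t)|^q$ over a period.

\begin{lemma}\label{profile}
Let $Z$ be a finite union of disjoint compact intervals of positive length, and let $\varepsilon>0$. There is a periodic wave whose profile satisfies
\[
\Theta(t)\le2C_q\chi_Z(t)+\varepsilon\la t\ra^6\quad(t\in\R),\qquad\int_Z\Theta(t)\,dt\ge\frac{|Z|}2 .
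\]
\end{lemma}

\begin{proof}
Let the intervals be $[t_j-\delta_j,t_j+\delta_j]$, $1\le j\le J$. Take a wave $V$ from Lemma \ref{nikodym}, and consider the waves
\[
V_j(s,t)=\delta_j^{-1/(2q)}V\big(\delta_j^{-1/2}s,(t-t_j)/\delta_j\big).
\]
Put $\Theta_0(t)=\sum_j\|V_j(\cdot,t)\|_q^q$. If the parameter in Lemma \ref{nikodym} is small enough, then $\Theta_0\le C_q\chi_Z+\frac\varepsilon4\la t\ra^6$ and $\int_Z\Theta_0\ge|Z|$. Read the indices modulo $J$ and define, for large $P$,
\[
U(s,t)=(JP)^{1/q}\sum_{k\in\Z}V_k(s-kP,t).
\]
By Poisson summation, $U$ is a periodic wave of period $JP$. On $\{|s-kP|\le P/2\}$, the terms of the sum other than the $k$-th add up to $O(\la t\ra^2P^{-2})$, by \eqref{decay}. It follows that $|\Theta^{1/q}-\Theta_0^{1/q}|\le C\la t\ra^2/P$, with $C$ independent of $P$ and $t$. It remains to take $P$ large.
\end{proof}

\section{Proof of Theorem \ref{hermite}}

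Let $1<p\le q<2$ and $\beta=d(\frac1p+\frac1q-1)>0$. For an operator $T$, let $\Gamma(T)$ be the supremum of $\|Tg\|_q/\|g\|_p$ over all complex Gaussians $g$. We write $\mathcal Ff=\hat f$ for the unitary Fourier transform, so that $\mathcal F=\sum_k(-i)^k\Pi_k$.

Given a periodic wave \eqref{periodic} with profile $\Theta$, and a large $\lambda$, we consider the Hermite multiplier
\[
M_\lambda=\mathcal F\,e^{-H/\lambda^2}\,U(H/\lambda,0)=\sum_\xi c_\xi\,\mathcal Fe^{-\theta_\xi H},\qquad\theta_\xi=\frac1{\lambda^2}-\frac{i\xi}\lambda .
\]
Its sequence is bounded by $\sum|c_\xi|$. We will see that on functions concentrated near the point $\lambda Y$ it acts as the Fourier transform followed by a weight built from $\Theta$. To state this, put $f_{\lambda,Y}(y)=f(\lambda(y-\lambda Y))$ and
\[
\mathcal N(G,Y,\Omega)=\Big(\int_\Omega|G(X)|^qe^{-q(|X|^2+|Y|^2)}\Theta(X\cdot Y)\,dX\Big)^{1/q}.
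\]
Here $\Omega$ is $\R^d$ or one of the half-spaces $\Omega_\pm=\{\pm X_1>0\}$.

\begin{lemma}\label{limit}
Let $B>0$. As $\lambda\to\infty$,
\[
\lambda^{d/q'}\|M_\lambda f_{\lambda,Y}\|_{L^q(\Omega)}\longrightarrow\mathcal N(\hat f,Y,\Omega),
\]
uniformly in $Y\in\R^d$ and in the functions $f$ with $\int\la v\ra|f(v)|\,dv\le B$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $U$ and $B$. By Mehler's formula, for $\operatorname{Re}\theta>0$ and $|\theta|$ small the kernel of $\mathcal Fe^{-\theta H}$ is
\[
(2\pi\cosh2\theta)^{-d/2}\exp\Big(-\frac{\tanh2\theta}2(|x|^2+|y|^2)-\frac{i\,x\cdot y}{\cosh2\theta}\Big).
\]
For $\theta=\theta_\xi$ we have
\[
\frac{\lambda^2}2\tanh2\theta=1-i\lambda\xi+O(\lambda^{-1}),\qquad\frac{\lambda^2}{\cosh2\theta}=\lambda^2+2\xi^2+O(\lambda^{-1}).
\]
Write $R=|X|^2+|Y|^2$ and $E_\lambda(X,Y)=e^{-R}U(\lambda R,X\cdot Y)$. Summing in $\xi$, we find that the kernel of $M_\lambda$ at $(\lambda X,\lambda Y)$ is
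\[
(2\pi)^{-d/2}e^{-i\lambda^2X\cdot Y}\big(E_\lambda(X,Y)+O(\lambda^{-1}e^{-R/2})\big).
\]
Now $|\nabla_YE_\lambda|\le C\lambda e^{-|X|^2/2}$. So the substitution $y=\lambda(Y+v/\lambda^2)$ gives
\[
\lambda^dM_\lambda f_{\lambda,Y}(\lambda X)=e^{-i\lambda^2X\cdot Y}\hat f(X)E_\lambda(X,Y)+O(\lambda^{-1}e^{-|X|^2/2}).
\]

It remains to check that $\int_\Omega\Xi(\lambda R,X)\,dX\to0$ uniformly, where
\[
\Xi(s,X)=|\hat f(X)|^qe^{-qR}\big(|U(s,X\cdot Y)|^q-\Theta(X\cdot Y)\big).
\]
This function is periodic with mean zero in $s$. It is bounded by $Ce^{-|X|^2}$ and Lipschitz in $X$, uniformly in $s$, $Y$ and $f$. Up to an error that tends to zero with $\delta$, we may restrict the integral to $\delta\le|X|\le1/\delta$. On each ray we take $|X|^2$ as the variable and cut its range into periods, which have length $C/\lambda$. Each complete period contributes $O_\delta(\lambda^{-2})$, so the integral is $O_\delta(\lambda^{-1})$.
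\end{proof}

\begin{lemma}\label{gauss}
We have
\[
\limsup_{\lambda\to\infty}\lambda^{-\beta}\Gamma(M_\lambda)\le\sup_{Y,G}\mathcal N(G,Y,\R^d),
\]
where $Y\in\R^d$ and $G$ runs over the positive Gaussians with $\|G\|_{p'}\le1$.
\end{lemma}

\begin{proof}
Every complex Gaussian is a multiple of some $g=f_{\lambda,Y}$, where $f$ is a complex Gaussian with $|f(v)|=\exp(-\sum_iv_i^2/r_i^2)$ in suitable orthonormal coordinates. Note that $\|g\|_p=\lambda^{-d/p}\|f\|_p\approx\lambda^{-d/p}\prod_ir_i^{1/p}$.

Let $t=\frac12\lambda^{-2}$. By Mehler's formula, the kernel of $e^{-tH}$ is at most
\[
C\lambda^de^{-c\lambda^2|x-y|^2}e^{-c|x|^2/\lambda^2}.
\]
H\"older's inequality gives $\|e^{-tH}\|_{2\to q}\ls\lambda^{d/q-d/2}$. Young's inequality in each variable gives $\|e^{-tH}g\|_2\ls\lambda^{-d/2}\prod_i\min(r_i,r_i^{1/2})$. Since $M_\lambda=e^{-tH}\,\mathcal FU(H/\lambda,0)\,e^{-tH}$, we obtain
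\[
\lambda^{-\beta}\frac{\|M_\lambda g\|_q}{\|g\|_p}\ls\Big(\sum_\xi|c_\xi|\Big)\prod_{i=1}^d\min\big(r_i^{1/p'},r_i^{1/2-1/p}\big).
\]
Each factor in the product is at most $1$, and it tends to zero as $r_i\to0$ or $r_i\to\infty$. So the quotient is as small as we please, uniformly in $\lambda$, unless all the $r_i$ lie in a compact subset of $(0,\infty)$. In that case Lemma \ref{limit} applies uniformly, and the quotient is $\mathcal N(\hat f,Y,\R^d)/\|f\|_p+o(1)$. Finally, $|\hat f|$ is a positive Gaussian and $\|\hat f\|_{p'}\le\|f\|_p$.
\end{proof}

We now choose the wave. The set $Z$ will be a fine arithmetic progression of intervals, of which a Gaussian sees only the density. Let $N$ be a large integer and $\kappa=1-q/p'\in(0,1)$. Choose an integer $J\ge2$ so large that $\delta=1/(10NJ)$ satisfies $(2\delta)^\kappa\le1/N$. Put
\[
t_j=1+\frac jJ,\qquad I_j=[t_j-\delta,t_j+\delta],\qquad Z=\bigcup_{j=1}^{J-1}I_j\subset[1,2],
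\]
so that $|Z|\ge1/(10N)$. Let $U$ be given by Lemma \ref{profile} with $\varepsilon=N^{-2}$. The implicit constants below do not depend on $N$.

We claim that, for all sufficiently large $\lambda$,
\begin{equation}\label{upperG}
\Gamma(M_\lambda)\ls\lambda^\beta N^{-1/q}.
\end{equation}
Let $G$ be a positive Gaussian with $\|G\|_{p'}\le1$. By H\"older's inequality, the term $\varepsilon\la t\ra^6$ in the bound for $\Theta$ contributes $O(N^{-2})$ to $\mathcal N(G,Y,\R^d)^q$. For the term $\chi_Z$ we may assume, after a rotation, that $Y=(\varrho,0,\dots,0)$ with $\varrho>0$. Write $X=(X_1,X')$, fix $X'$, and let $g(t)=G(t/\varrho,X')^q$.

The function $g$ is monotone on all but at most one of the intervals $\tilde I_j=[t_j-\frac1{2J},t_j+\frac1{2J}]\subset[1,2]$. Where it is monotone,
\[
\int_{I_j}g\le8\delta J\int_{\tilde I_j}g\le\frac1N\int_{\tilde I_j}g .
\]
Using H\"older's inequality on $[1,2]$ and on the exceptional $I_j$, we get $\int_Zg\le2N^{-1}\|g\|_{p'/q}$. That is,
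\[
\int_{\varrho X_1\in Z}G(X_1,X')^q\,dX_1\le\frac{2}{N}\,\varrho^{-\kappa}\|G(\cdot,X')\|_{p'}^q .
\]
On the domain of integration $|X|^2+|Y|^2\ge|X'|^2+\varrho^{-2}+\varrho^2$, and $\varrho^{-\kappa}e^{-q(\varrho^{-2}+\varrho^2)}$ is bounded. H\"older's inequality in $X'$ now gives $\mathcal N(G,Y,\R^d)^q\ls1/N$. So \eqref{upperG} follows from Lemma \ref{gauss}.

Next we test $M_\lambda$ on a function adapted to $Z$. Let $Y=(1,0,\dots,0)$ and
\[
f(v)=\sum_{k=0}^{N-1}e^{-|v-2\pi JkY|^2/2},\qquad\hat f(X)=e^{-|X|^2/2}\sum_{k=0}^{N-1}e^{-2\pi iJkX_1}.
\]
Then $\|f\|_p\ls N^{1/p}$. If $X_1\in Z$, the number $JX_1$ is within $1/(10N)$ of an integer, so $|\hat f(X)|\ge\frac N2e^{-|X|^2/2}$. By Lemma \ref{profile},
\[
\mathcal N(\hat f,Y,\Omega_+)^q\gtrsim N^q\int_Z\Theta\gtrsim N^{q-1},\qquad\mathcal N(\hat f,Y,\Omega_-)^q\ls N^{q-2}.
\]

Let $m^\lambda$ be the sequence of $M_\lambda$ with its odd terms replaced by zero. Then
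\[
M_{H,m^\lambda}g(x)=\tfrac12\big(M_\lambda g(x)+M_\lambda g(-x)\big).
\]
Hence $\Gamma(M_{H,m^\lambda})\le\Gamma(M_\lambda)$ and $2\|M_{H,m^\lambda}g\|_q\ge\|M_\lambda g\|_{L^q(\Omega_+)}-\|M_\lambda g\|_{L^q(\Omega_-)}$. We take $g=f_{\lambda,Y}$ and use Lemma \ref{limit} and \eqref{upperG}. For large $N$, and for $\lambda$ large depending on $N$, this gives
\begin{equation}\label{gap}
\|M_{H,m^\lambda}\|_{p\to q}\gtrsim\lambda^\beta N^{\frac1{p'}-\frac1q}\gtrsim N^{1/p'}\big(\|m^\lambda\|_\infty+\Gamma(M_{H,m^\lambda})\big).
\end{equation}
Here we also used that $\|m^\lambda\|_\infty$ stays bounded as $\lambda\to\infty$ and that $\beta>0$.

To finish, let $\mathcal X$ be the space of sequences that vanish at odd indices and have finite norm $\|m\|_\infty+\Gamma(M_{H,m})$. It is complete, by Fatou's lemma. Suppose that every $m\in\mathcal X$ gave a bounded operator from $L^p$ to $L^q$. The map $m\mapsto M_{H,m}$ would have a closed graph, since uniform convergence of sequences implies convergence of the operators on $L^2$. It would therefore be bounded, which contradicts \eqref{gap} as $N\to\infty$. So some $m\in\mathcal X$ gives an unbounded operator, and a multiple of it proves the theorem. \qed

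\section{Examples and further remarks}

By Theorem \ref{main}, every multiplier theorem for Laguerre expansions of order $n-1$, within the stated range of exponents, is also a theorem for special Hermite expansions on $\CC^n$, with no additional hypothesis. By duality, the theorem also characterizes the multipliers of $L^p(\CC^n)$ for $\frac{4n-2}{2n-3}<p<\infty$.

As an example we consider the regularity of twisted spherical means.

\begin{corollary}\label{means}
Let $n\ge2$, $1<p<p_n$ and $s=(2n-1)/p'$. Then, with $C$ independent of $r>0$,
\[
\|L^{s/2}(f\times\sigma_r)\|_p\le Cr^{-s}\|f\|_p .
\]
\end{corollary}

\begin{proof}
We use the notation of Section 2. The sequence $m_k=\lambda_k^s\Phi_k(r)$ is bounded for each fixed $r$, by \eqref{pointwise}. We have
\[
T_mh_t=\sum_{j\ge0}\theta_{j}(2^{-j}\sqrt L)(\sigma_r\times\psi_{2^j}),\qquad\theta_j(x)=(2^jx)^se^{-t4^jx^2}\frac{\eta(x)}{\psi(x)} .
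\]
By the multiplier theorem quoted in Step 3, $\theta_j(2^{-j}\sqrt L)$ has norm $\ls2^{js}\la t4^j\ra^{-d}$ on $L^p$. By Lemma \ref{basic}(1), $\|\sigma_r\times\psi_{2^j}\|_p\ls2^{j/p'}r^{-s}$. Summing, $\|T_mh_t\|_p\ls r^{-s}t^{-n/p'}$ for $0<t\le1$. This is condition (iii), with $a=0$ and $A\ls r^{-s}$, for all the values of $\rho$ used in Step 3.
\end{proof}

The estimate of Corollary \ref{means} is trivial for $p=1$. It is false for $p=2$, since at the turning point $r=2\lambda_k$ the quantity $(\lambda_kr)^\gamma|\Phi_k(r)|$ has order $\lambda_k^{1/3}$. So, unlike its Euclidean counterpart, it cannot be obtained by interpolation between these two exponents.

The two main theorems together show that one Laguerre multiplier can have a bounded special Hermite extension and an unbounded Hermite extension.

\begin{corollary}
Let $n\ge2$, $1<p<p_n$ and $p\le q<2$. There is a bounded sequence $m$ such that $\sum_km_kP_k$ is bounded from $L^p(\CC^n)$ to $L^q(\CC^n)$, while $\sum_km_k\Pi_{2k}$ is bounded from $L^p(\R^{2n})$ to $L^q(\R^{2n})$ on radial functions but not on all functions.
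\end{corollary}

\begin{proof}
Let $m_k$ be the term of index $2k$ of the sequence in Theorem \ref{hermite}, with $d=2n$. On functions $F(|x|^2)$ the operator $\sum_km_k\Pi_{2k}$ acts as $M_{n-1,m}$. So its boundedness on centered Gaussians gives condition (iii) of Theorem \ref{main} with $a=0$, and then (i) and (ii) hold.
\end{proof}

Finally, we do not claim that the exponent $p_n$ in Theorem \ref{main} is optimal. It is the exponent of \cite{HNS} for $d=2n$, and it comes from Lemma \ref{density}. The rest of the argument needs only $n\ge2$ and $p<p_*$, so any extension of that lemma within $1<p<p_*$ extends the theorem to the same range. For $n=1$ we have $\gamma=\frac12$, the sums in the proof of Lemma \ref{density} diverge, and we do not know whether the characterization holds for $q=p>1$.

\begin{thebibliography}{99}

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

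\bibitem{DDD} P. L. De N\'apoli, I. Drelichman and R. G. Dur\'an, \emph{Multipliers of Laplace transform type for Laguerre and Hermite expansions}, arXiv:1009.2518.

\bibitem{De} J. Denson, \emph{Multipliers for spherical harmonic expansions}, arXiv:2410.23505.

\bibitem{DSY} X. T. Duong, A. Sikora and L. Yan, \emph{Weighted norm inequalities, Gaussian bounds and sharp spectral multipliers}, J. Funct. Anal. 260 (2011), 1106--1131.

\bibitem{Fe} C. Fefferman, \emph{The multiplier problem for the ball}, Ann. of Math. 94 (1971), 330--336.

\bibitem{GS} G. Garrig\'os and A. Seeger, \emph{Characterizations of Hankel multipliers}, Math. Ann. 342 (2008), 31--68.

\bibitem{GT} G. Gasper and W. Trebels, \emph{On necessary multiplier conditions for Laguerre expansions}, Canad. J. Math. 43 (1991), 1228--1242.

\bibitem{HNS} Y. Heo, F. Nazarov and A. Seeger, \emph{Radial Fourier multipliers in high dimensions}, Acta Math. 206 (2011), 55--92.

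\bibitem{JLR} E. Jeong, S. Lee and J. Ryu, \emph{Sharp $L^p$-$L^q$ estimate for the spectral projection associated with the twisted Laplacian}, arXiv:2008.09410.

\bibitem{KR} H. Koch and F. Ricci, \emph{Spectral projections for the twisted Laplacian}, Studia Math. 180 (2007), 103--110.

\bibitem{LRS} S. Lee, K. M. Rogers and A. Seeger, \emph{On space-time estimates for the Schr\"odinger operator}, arXiv:1108.1518.

\bibitem{LR} S. Lee and J. Ryu, \emph{Bochner--Riesz means for the Hermite and special Hermite expansions}, Adv. Math. 400 (2022), 108260.

\bibitem{Ma} G. Mauceri, \emph{The Weyl transform and bounded operators on $L^p(\R^n)$}, J. Funct. Anal. 39 (1980), 408--429.

\bibitem{Sa} E. Sawyer, \emph{Families of plane curves having translates in a set of measure zero}, Mathematika 34 (1987), 69--76.

\bibitem{Si} A. Sikora, \emph{Riesz transform, Gaussian bounds and the method of wave equation}, Math. Z. 247 (2004), 643--662.

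\bibitem{ST} K. Stempak and W. Trebels, \emph{On weighted transplantation and multipliers for Laguerre expansions}, Math. Ann. 300 (1994), 203--219.

\bibitem{SZ} K. Stempak and J. Zienkiewicz, \emph{Twisted convolution and Riesz means}, J. Anal. Math. 76 (1998), 93--107.

\bibitem{Th} S. Thangavelu, \emph{Lectures on Hermite and Laguerre Expansions}, Mathematical Notes 42, Princeton University Press, 1993.

\bibitem{Wo} T. Wolff, \emph{Recent work connected with the Kakeya problem}, in Prospects in Mathematics (Princeton, 1996), Amer. Math. Soc., 1999, 129--162.

\end{thebibliography}

\end{document}
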